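\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\back}{\backslash}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Kudla--Millson Lift for Hyperbolic Manifolds with Cusps]
{The Kudla--Millson Lift for Hyperbolic Manifolds with Cusps via One Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In a series of papers \cite{KM86,KM87,KM90}, Kudla and Millson used theta series with values in differential forms to lift closed, rapidly decreasing forms on locally symmetric spaces to holomorphic Siegel modular forms. Funke and Millson \cite{FM02} showed that, for arithmetic hyperbolic manifolds with cusps, rapid decay can be replaced by smoothness on the Borel--Serre compactification. The aim of this note is to give a short proof of their theorem.

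\medskip

Here are the precise statements. Let $V$ be an isotropic rational quadratic space of signature $(p,1)$ and dimension $m=p+1$. Let $M=\G\back B$ be an associated arithmetic quotient of hyperbolic $p$-space, and $\Mb$ its Borel--Serre compactification. For $1\le n\le p$ and $\tau$ in the Siegel half space of degree $n$, the Kudla--Millson theta series $\theta(\tau)$ is a closed $n$-form on $M$. It is modular of weight $m/2$ in $\tau$, but not holomorphic. The main result of \cite{FM02} consists of the next three statements, numbered as they are there.

\begin{theorem}\label{A}
The form $\theta(\tau)$ is smooth on $\Mb$. On each boundary torus its coefficients are holomorphic Siegel cusp forms of weight $m/2$, namely theta series of a positive definite space of dimension $p-1$.
\end{theorem}

\begin{theorem}\label{B}
For every closed $(p-n)$-form $\eta$ on $\Mb$, the lift
\[
\Lambda(\eta)(\tau)=\int_M\eta\wedge\theta(\tau)
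\]
is a holomorphic Siegel modular form of weight $m/2$ on a congruence subgroup of $Sp(n,\Z)$.
\end{theorem}

Write $M^{(n)}_{m/2}$ for the space of such modular forms, and $\Theta^{(n)}(p-1)$ for the subspace spanned by the cuspidal theta series of positive definite spaces of dimension $p-1$.

\begin{theorem}\label{C}
The lift induces a map $H^{p-n}(\Mb,\C)\to M^{(n)}_{m/2}/\Theta^{(n)}(p-1)$.
\end{theorem}

The proof in \cite{FM02} starts from a second theta series $\Xi$ with $\bar\partial\theta=d\,\Xi$, which comes from a computation in the Fock model in \cite{KM90}. The growth of $\theta$ and of $\Xi$ is then determined component by component in the mixed model of the Weil representation, using a cancellation between minors. The later generalization of Theorem \ref{A} in \cite{FM13} also works in the mixed model.

We need neither $\Xi$ nor these models. Holomorphy means that the Fourier coefficients of $\Lambda(\eta)$ agree at any two values of $v=\operatorname{Im}\tau$. Two positive definite matrices can be diagonalized simultaneously, so it is enough to let $v$ run through a diagonal family $R\simeq\R_+^n$. On $B\times R$ each term of the theta series extends to a product of $n$ closed $1$-forms $e^{-\pi f^2}df$. Near a cusp, in all terms that matter, the distance $s$ to the boundary and the parameter $r\in R$ occur only through their product $sr$. One Fourier transform in one variable, formula \eqref{key}, therefore controls both. It shows that the extended series is smooth on $\Mb\times R$, with a boundary value that involves neither $r$ nor $dr$. The first fact is Theorem \ref{A}, and by Stokes' theorem the second gives Theorem \ref{B}.

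This argument occupies Section \ref{growth}. It includes the vanishing of the negative coefficients for $n=1$, whose proof is omitted in \cite{FM02}. The only facts about theta series that we quote are their transformation laws at a fixed point of $B$.

\medskip

The same formula also gives the Fourier expansion $\Lambda(\eta)=\sum_\beta a_\beta(\eta)e^{2\pi i\tr(\beta\tau)}$. Let $C_\beta$ be the special cycles in $M$ and $C^s_\beta$ the singular cycles in $\partial\Mb$, see Section \ref{cycles}.

\begin{theorem}\label{D}
Let $\eta$ be closed on $\Mb$. Then $a_\beta(\eta)=0$ unless $\beta$ is positive semidefinite of rank at least $n-1$. If $\beta\geq0$ has rank $n-1$, then
\[
a_\beta(\eta)=(-1)^n\int_{C^s_\beta}\eta .
\]
\end{theorem}

\begin{theorem}\label{E}
Every class in $H^{p-n}(\Mb,\C)$ has a representative $\eta$ such that $a_\beta(\eta)=\int_{C_\beta}\eta$ for all $\beta>0$.
\end{theorem}

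Theorem \ref{D} is \cite[Theorem 1.4]{FM02}. It is proved there, following Kudla \cite{Ku82}, by unfolding and the analytic continuation of a Dirichlet series. We use neither step. Theorem \ref{E} is proved in \cite{FM02} for $p=2$, $n=1$ by means of Eisenstein series; see \cite{FM11} for more on that case. We obtain it for all $p$ and $n$, with representatives that are constant near the boundary. The applications \cite[Theorems 1.6 and 1.7]{FM02} are not treated here.

\medskip

Several ingredients are taken from earlier work. Poisson summation along the isotropic line and the appeal to Stokes' theorem are both in \cite{FM02}. The relation between the Kudla--Millson form and the Gaussian Thom form of Mathai and Quillen \cite{MQ} is due to Garc\'ia \cite{Ga} and Branchereau \cite{Br}. Treating a scale factor as an extra variable is the transgression device of \cite{MQ}; compare \cite{BCG}. The closest recent work is that of Christensen \cite{Ch24,Ch26}. He writes the form in signature $(p,1)$ as the pullback of a Gaussian on $\R^n$ and finds the limit in Lemma \ref{interior}. He also points out that this recovers the results of \cite{KM90} in this signature without the Fock model. In those results the boundary does not contribute. What we add is the diagonal family, which reduces all of the analysis at the boundary to \eqref{key}.

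\section{Preliminaries}\label{prelim}

We keep the standing assumptions of \cite[\S2]{FM02}. Let $L\subset L^\#$ be an integral lattice in $V$. Let $\G$ be a neat subgroup of finite index in the stabilizer of $L$ in $SO_0(V_\R)$, acting trivially on $L^\#/L$. (Theorems \ref{A}--\ref{C} pass to torsion-free groups by taking a finite cover.) Let $B$ be an oriented sheet of the hyperboloid $(Z,Z)=-1$. Fix $h\in(L^\#)^n$ and put
\[
\cL=h+L^n,\qquad Q(X)=\tfrac12(X,X),\qquad \cL_\beta=\{X\in\cL:Q(X)=\beta\},
\]
where $(X,X)$ is the Gram matrix of $X=(x_1,\dots,x_n)$. Vectors in $\R^n$ are rows. We write $e(z)=e^{2\pi iz}$ and $q^\beta=e(\tr\beta\tau)$. The letter $\kappa$ denotes positive constants, which may change from line to line. Norms of forms on $M$ are taken in a Riemannian metric on the compact manifold $\Mb$.

Each $X$ defines a map
\[
F_X:B\to\R^n,\qquad F_X(Z)=\bigl((Z,x_1),\dots,(Z,x_n)\bigr).
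\]
The Gram matrix of $X$ for the positive definite majorant at $Z$ is
\begin{equation}\label{majorant}
(X,X)_Z=(X,X)+2\,{}^tF_XF_X .
\end{equation}

The cusps of $M$ are represented by finitely many primitive isotropic vectors $u\in L$, with $(u,Z)<0$ on $B$. Given $u$, choose an isotropic $u'\in V$ with $(u,u')=-1$. The space $W=\langle u,u'\rangle^\perp$ is positive definite of dimension $p-1$, and
\[
Z=s\bigl(u'+b+\tfrac12|b|^2u\bigr)+\frac{u}{2s},\qquad s>0,\quad b\in W_\R,
\]
defines coordinates on $B$. Up to constant factors, $s$ and $b$ are the coordinates $1/t$ and $b$ of \cite{FM02}. Since $\G$ is neat, the stabilizer $\G_u$ is a lattice of translations $b\mapsto b+\lambda$. These act on $u^\perp$ by $x\mapsto x+(\lambda,x)u$. Let $T=\G_u\back W_\R$. The corresponding end of $M$ is $(0,\varepsilon)\times T$, and $\Mb$ is obtained by adding the torus $s=0$ at each end \cite{BS}.

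Write $X=ua+w+u'c$ with $a,c\in\Q^n$ and $w\in W^n$. For $X\in\cL$ we have $c=-(u,X)\in\Z^n$. Direct substitution gives
\begin{gather}
F_X=sy-\frac{c}{2s},\qquad\text{where}\quad y=(b,w)-a-\tfrac12|b|^2c,\label{F}\\
\tr(X,X)_Z=2s^2|y|^2+|w-bc|^2+\frac{|c|^2}{2s^2}.\label{trace}
\end{gather}
Fix a norm on $V_\R^n$. For $b$ in a compact set, the linear map $X\mapsto(y,w-bc,c)$ has bounded inverse. So if $c\neq0$ and $s\le1$, then \eqref{trace} is at least $\kappa(s^2\|X\|^2+s^{-2})$. Since $s^2\|X\|^2+s^{-2}\geq2\|X\|$, we get
\begin{equation}\label{far}
\tr(X,X)_Z\ge\kappa\bigl(\|X\|+s^{-2}\bigr)\qquad(X\in\cL,\ c\ne0,\ s\leq1).
\end{equation}

The $X\in\cL$ with $c=0$ satisfy $Q(X)=Q(w)$. They fall into \emph{classes} $X+u\Z^n$, which are indexed by their component $w$. The set $\cL_W$ of these $w$ is either empty or a coset of a lattice in $W^n$.

\section{Special Cycles}\label{cycles}

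We recall the cycles of \cite[\S3]{FM02}. They are needed only for Theorems \ref{D} and \ref{E}.

Let $\beta>0$ and $X\in\cL_\beta$. Then $B_X=F_X^{-1}(0)$ is totally geodesic of codimension $n$. It is oriented so that a positive basis followed by $x_1,\dots,x_n$ is positive for $B$. The cycle $C_\beta$ is the sum of the images of $\G_X\back B_X$ in $M$, over the finite set $\G\back\cL_\beta$.

Now let $\beta\ge0$ have rank $n-1$, and let $X\in\cL_\beta$ be linearly independent. The radical of its span is an isotropic line. After moving $X$ by $\G$, this line is $\Q u$ for one of our cusps, and then $c=0$. After multiplying $X$ on the right by a matrix in $SL_n(\Z)$, we have $x_1=a_1u$ with $a_1\neq0$. Put $\nu(X)=|a_1|$.

Orient $T$ so that a positive basis followed by $-\partial/\partial s$ is positive for $M$. Let $C_X\subset T$ be the image of $\{b:(b,w)=0\}$. Orient this subtorus so that a positive basis followed by $w_2,\dots,w_n$ has the sign of $a_1$. Neither $\nu(X)$ nor $C_X$ depends on the matrix chosen. The singular cycle is the finite sum
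\begin{equation}\label{Cs}
C^s_\beta=\frac12\sum_{\substack{X\in\G\back\cL_\beta\\ \operatorname{rk}X=n,\ \nu(X)<1}}\mathbf B_1(\nu(X))\,C_X .
\end{equation}
Here
\begin{equation}\label{B1}
\mathbf B_1(\nu)=-\sum_{k\ge1}\frac{\sin2\pi k\nu}{\pi k},
\end{equation}
which equals $\nu-\frac12$ for $0<\nu<1$ and $0$ for $\nu=0$.

\begin{remark}
Our orientation of $T$ is the one used for the integration in \cite[\S6]{FM02}. Placing the normal direction first, as the Witt bases of \cite[\S3]{FM02} do, multiplies $C^s_\beta$ by $(-1)^{p-1}$. For $p=2$ that choice gives the plus sign of the constant term in \cite[Theorem 1.5]{FM02}.
\end{remark}

\section{The Theta Series}

The Kudla--Millson series is $\theta(\tau)=\sum_{X\in\cL}\varphi_n(\tau,X)$. The value of $\varphi_n(\tau,X)$ on a tuple $Y\in(Z^\perp)^n$ of tangent vectors at $Z$ is
\[
\det(2v)^{1/2}\det(Y,X)\,\exp\bigl(\pi i\tr(\operatorname{Re}\tau\,(X,X))-\pi\tr(v\,(X,X)_Z)\bigr).
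\]
We quote two instances of the theta transformation formula.
\begin{itemize}
\item[(T1)] At each point of $B$, the series $\theta(\tau)$ transforms with weight $m/2$ under a fixed congruence subgroup of $Sp(n,\Z)$. Its transform under any element of $Sp(n,\Z)$ is a linear combination, with constant coefficients, of the same series for other pairs $(L,h)$. See \cite{KM86,KM87}.
\item[(T2)] For $Y\in W_\R^n$, the series $\sum_{w\in\cL_W}\det(Y,w)q^{Q(w)}$ is a holomorphic Siegel cusp form of weight $\frac{p-1}2+1=\frac m2$ on a congruence subgroup. This is the classical theory of theta series with harmonic coefficients, see \cite{Fr,Mu}.
\end{itemize}

For a row $f=(f_1,\dots,f_k)$ of real functions on any manifold, define the closed form
\[
\phi(f)=e^{-\pi f_1^2}df_1\wedge\dots\wedge e^{-\pi f_k^2}df_k .
\]
Let $g\in GL_n^+(\R)$ satisfy $g\,{}^tg=2v$. By \eqref{majorant}, the definition of $\varphi_n$ reads $\varphi_n(\tau,X)=q^{Q(X)}\phi(F_Xg)$. Thus
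\[
\theta(\tau)=\sum_\beta\theta_\beta(v)q^\beta,\qquad\theta_\beta(v)=\sum_{X\in\cL_\beta}\phi(F_Xg).
\]

Let $R$ be the group of positive diagonal matrices $r=\operatorname{diag}(r_1,\dots,r_n)$. Keeping $g$ fixed, we define a form on $B\times R$ by
\[
\tth_\beta=\sum_{X\in\cL_\beta}\phi(F_X\,g\,r),
\]
where $d$ now acts on $r$ as well as on $Z$. All these series converge absolutely and locally uniformly, with all derivatives, because the majorant is positive definite. So $\tth_\beta$ is a closed $n$-form on $M\times R$. Its pullback to $M\times\{r\}$ is $\theta_\beta(v_r)$, where
\[
v_r=\tfrac12\,g\,r^2\,{}^tg .
\]

\section{The Boundary Behavior of $\tth_\beta$ and the Main Theorem}\label{growth}

Fix a cusp, and define a form with constant coefficients on $T$ by the finite sum
\[
\vartheta_\beta=\sum_{w\in\cL_W,\ Q(w)=\beta}(db,w_1)\wedge\dots\wedge(db,w_n).
\]
It vanishes unless $\beta>0$.

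\begin{proposition}\label{main}
Let $D$ be a partial derivative of any order $\geq 0$ in $s,b,r$, acting on the coefficients of forms. Then, uniformly for $b$ and $r$ in compact sets,
\[
\sum_\beta e^{-2\pi\tr(\beta v_r)}\,\bigl|D(\tth_\beta-\vartheta_\beta)\bigr|=O\bigl(e^{-\kappa/s^2}\bigr)\qquad\text{as }s\to0 .
\]
\end{proposition}

\begin{proof}
By \eqref{majorant} and \eqref{F}, the weighted term $e^{-2\pi\tr(Q(X)v_r)}|D\phi(F_Xgr)|$ is at most a polynomial in $\|X\|$ and $1/s$ times $e^{-\pi\tr(v_r(X,X)_Z)}$. By \eqref{far}, the sum of these bounds over all $X$ with $c\ne0$ is $O(e^{-\kappa/s^2})$.

Now consider a class $X+u\Z^n$ with $c=0$. Put $z=yg$ and $\rho=sr$. For $k\in\Z^n$, \eqref{F} gives
\[
F_{X-uk}\,g\,r=(z+kg)\rho .
\]
In one variable, with $x$ a real parameter, we have
\[
\phi\bigl((z+x)\rho\bigr)=e^{-\pi\rho^2(z+x)^2}\bigl(\rho\,dz+(z+x)\,d\rho\bigr).
\]
The functions $e^{-\pi x^2}$ and $xe^{-\pi x^2}$ are eigenfunctions of the Fourier transform, with eigenvalues $1$ and $-i$. Integrating coefficientwise, we find
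\begin{equation}\label{key}
\int_\R\phi\bigl((z+x)\rho\bigr)\,e(-\xi x)\,dx
=e(\xi z)\,e^{-\pi\xi^2/\rho^2}\Bigl(dz-i\xi\,\frac{d\rho}{\rho^3}\Bigr).
\end{equation}
In $n$ variables $\rho$ is diagonal, so $\phi((z+x)\rho)$ is a product of $n$ such forms. Poisson summation over the lattice $\Z^ng$ shows that the sum over the class equals
\begin{equation}\label{poisson}
\frac1{\det g}\sum_{\xi\in\Z^n\,{}^tg^{-1}}e(\xi\cdot z)\bigwedge_{j=1}^n
e^{-\pi\xi_j^2/\rho_j^2}\Bigl(dz_j-i\xi_j\,\frac{d\rho_j}{\rho_j^3}\Bigr).
\end{equation}
The term $\xi=0$ is $dy_1\wedge\dots\wedge dy_n$, which is the term of $\vartheta_\beta$ indexed by $w$. Applying $D$ to any other term gives at most a polynomial in $|w|$, $|\xi|$ and $1/s$ times $e^{-\kappa|\xi|^2/s^2}$. We sum this over $\xi\neq0$, and then over $w$ with the weight $e^{-\pi\tr(v_r(w,w))}$. The result is again $O(e^{-\kappa/s^2})$.
\end{proof}

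\begin{proof}[Proof of Theorem \ref{A}]
Take $r=1$ in the proposition. The difference $\theta(\tau)-\sum_\beta\vartheta_\beta q^\beta$ tends to zero with all its derivatives as $s\to0$. Hence $\theta(\tau)$ is smooth on $\Mb$, and
\[
\theta(\tau)|_T=\sum_{w\in\cL_W}q^{Q(w)}\,(db,w_1)\wedge\dots\wedge(db,w_n).
\]
The coefficients of this form are the series in (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By the proposition, $\sum_\beta|\theta_\beta(v)q^\beta|$ is bounded on $\Mb$. So we have an absolutely convergent expansion
\[
\Lambda(\eta)(\tau)=\sum_\beta a_\beta(\eta,v)q^\beta,\qquad a_\beta(\eta,v)=\int_M\eta\wedge\theta_\beta(v).
\]
Let $v$ and $v'$ be positive definite. By the spectral theorem we can choose $g$ and $r$ with $v=v_1$ and $v'=v_r$. Let $I\subset R$ be the segment from $1$ to $r$. By the proposition, $\eta\wedge\tth_\beta$ is a smooth closed $p$-form on $\Mb\times I$. On a side face $T\times I$ it equals $\eta|_T\wedge\vartheta_\beta$. This is a $p$-form pulled back from the $(p-1)$-dimensional torus $T$, so it is zero. Stokes' theorem gives
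\[
a_\beta(\eta,v)=a_\beta(\eta,v').
\]
Thus $\Lambda(\eta)=\sum_\beta a_\beta(\eta)q^\beta$ with constant coefficients. Since $|q^\beta|$ is convex in $v$, absolute convergence everywhere implies locally uniform convergence. Hence $\Lambda(\eta)$ is holomorphic, and it is modular by (T1).

It remains to check the condition at the cusps in $\tau$. We take $g=t\cdot1_n$ with $t\ge1$ and use the inequality
\begin{equation}\label{scale}
|\phi(tF_X)|\le t^ne^{-\pi\delta(t^2-1)}\,|\phi(F_X)|\qquad\text{wherever }|F_X|^2\ge\delta .
\end{equation}
Suppose that $\beta$ has an eigenvalue $-\delta<0$. Since \eqref{majorant} is positive semidefinite, $|F_X|^2\ge\delta$ on all of $B$ for every $X\in\cL_\beta$. Such an $X$ has $c\ne0$ at every cusp, so $\sum_{X\in\cL_\beta}|\phi(F_X)|$ is bounded on $M$ by \eqref{far}. Letting $t\to\infty$ gives $a_\beta(\eta)=0$. This holds for all pairs $(L,h)$, and shrinking $\G$ only multiplies the lift by the index. By (T1) it therefore holds for every $Sp(n,\Z)$-transform of $\Lambda(\eta)$.
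\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Give $\partial\Mb$ the boundary orientation. By Stokes' theorem,
\begin{equation}\label{exact}
\Lambda(d\omega)=\int_{\partial\Mb}\omega\wedge\theta(\tau),
\end{equation}
and this lies in $\Theta^{(n)}(p-1)$ by Theorem \ref{A}.
\end{proof}

This completes the proof of the main theorem.

\section{The Singular Coefficients}\label{singular}

Call a closed form \emph{constant at the cusps} if, near each boundary torus, it is a constant linear combination of monomials in the $db_i$. Such monomials represent the cohomology of a collar $[0,\varepsilon)\times T$. By cutting off a primitive on each collar, we can write any closed form on $\Mb$ as
\begin{equation}\label{split}
\eta=\eta_0+d\omega,\qquad\eta_0\text{ constant at the cusps}.
\end{equation}
By \eqref{exact}, $a_\beta(d\omega)=0$ unless $\beta>0$. Also, $d\omega$ has period zero over $C^s_\beta$. So we may assume that $\eta$ is constant at the cusps.

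Fix $\beta\ge0$. If its rank is $n-1$, we may assume that its first row and column vanish. Indeed, for $A\in SL_n(\Z)$ the substitution $X\mapsto XA$ replaces $(h,\beta)$ by $(hA,{}^tA\beta A)$, and changes neither $a_\beta(\eta)$ nor $C^s_\beta$.

Choose $\varepsilon$ so small that, on each end $s\le\varepsilon$, the form $\eta$ is constant and
\begin{equation}\label{eps}
|F_X|\ge1\qquad\text{for all }X\in\cL_\beta\text{ with }c\ne0 .
\end{equation}
This is possible by \eqref{majorant} and \eqref{trace}. Let $\chi$ be a smooth function on $\Mb$ that is supported in the collars $s<\varepsilon$, depends only on $s$ there, and equals $1$ near $s=0$. Put $\theta^t_\beta=\sum_{X\in\cL_\beta}\phi(tF_X)$. Since $a_\beta(\eta)$ does not depend on $v$,
\begin{equation}\label{two}
a_\beta(\eta)=\int_M(1-\chi)\eta\wedge\theta^t_\beta+\int_M\chi\eta\wedge\theta^t_\beta
\end{equation}
for all $t>0$. We let $t\to\infty$ in each integral.

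\begin{lemma}[compare \cite{Ch26}]\label{interior}
Let $\alpha$ be a compactly supported $(p-n)$-form on $M$. Then $\int_M\alpha\wedge\theta^t_\beta$ tends to $\int_{C_\beta}\alpha$ if $\beta>0$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Using a partition of unity, we may replace $\alpha$ by a form on $B$ with compact support $K$. By \eqref{majorant}, $\min_K|F_X|\to\infty$ as $X\to\infty$ in $\cL_\beta$. So by \eqref{scale}, only the finitely many $X$ for which $F_X$ has a zero in $K$ contribute to the limit.

If such an $X$ is linearly dependent, then $\phi(tF_X)=0$. Otherwise $\beta>0$, because $X$ lies in a positive definite space $Z^\perp$. In that case $(Z',x)\mapsto\sqrt{1+(x,x)}\,Z'+x$ identifies $B_X\times\operatorname{span}_\R X$ with $B$, preserving orientations, and $F_X$ is a positive system of linear coordinates on the second factor. There $\phi(tF_X)$ is a Gaussian of mass one that concentrates at the origin. Hence $\int_B\alpha\wedge\phi(tF_X)\to\int_{B_X}\alpha$. Now sum over $X$.
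\end{proof}

\begin{lemma}\label{ends}
The integral $\int_M\chi\eta\wedge\theta^t_\beta$ tends to $(-1)^n\int_{C^s_\beta}\eta$ if $\beta$ has rank $n-1$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
We work at one cusp. The terms with $c\ne0$ disappear in the limit, by \eqref{eps}, \eqref{scale} and \eqref{far}. There remain finitely many classes $X+u\Z^n$. Each is stable under $\G_u$, so $y=(b,w)-a$ defines a map $T\to(\R/\Z)^n$. By \eqref{poisson} with $g=1_n$ and all $\rho_j$ equal to $\rho=ts$, the sum over the class is
\[
\sum_{\xi\in\Z^n}e(\xi\cdot y)\,e^{-\pi|\xi|^2/\rho^2}\bigwedge_{j=1}^n\Bigl(dy_j-i\xi_j\,\frac{d\rho}{\rho^3}\Bigr).
\]
Since $\eta$ does not contain $ds$, only monomials containing $d\rho$ contribute. These have $\xi\ne0$ and contain $n-1$ of the forms $dy_j=(db,w_j)$. Since $\chi\eta$ is independent of $b$, integration over $T$ removes every $\xi$ with $\sum_j\xi_jw_j\ne0$. So nothing survives unless $w$, and hence $\beta$, has rank exactly $n-1$.

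In that case $w_1=0$ by our normalization. Choose $X$ in its class with $a_1=\nu\in[0,1)$, so that $y_1=-\nu$. The surviving terms have $\xi=(k,0,\dots,0)$, and their sum is
\[
dG(\rho)\wedge dy_2\wedge\dots\wedge dy_n,\qquad
G(\rho)=-\sum_{k\ge1}\frac{\sin2\pi k\nu}{\pi k}\,e^{-\pi k^2/\rho^2}.
\]
We have $G(0+)=0$, and $G(\infty)=\mathbf B_1(\nu)$ by \eqref{B1} and Abel summation. Therefore
\[
\int_0^\infty\chi(s)\,dG(ts)=-\int_0^\infty\chi'(s)\,G(ts)\,ds\longrightarrow\mathbf B_1(\nu).
\]
Moving $dG$ to the last place gives a sign $(-1)^{n-1}$, and the orientation by $-\partial/\partial s$ gives one more sign. So the class contributes
\begin{equation}\label{class}
(-1)^n\,\mathbf B_1(\nu)\int_T\eta\wedge dy_2\wedge\dots\wedge dy_n .
\end{equation}

We compare this with \eqref{Cs}. If $\nu=0$, the class contributes to neither expression, so let $\nu>0$. The integral in \eqref{class} is the period of $\eta$ over the zero fiber of $(y_2,\dots,y_n):T\to(\R/\Z)^{n-1}$. This fiber lifts to the disjoint union of the affine spaces
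\[
\{b:(b,w_j)=a_j'\text{ for }j\ge2\},
\]
one for each $X'=ua'+w$ in the class with $a'_1=\nu$. This indexing respects the action of $\G_u$. So the period is $\sum\int_{C_{X'}}\eta$, taken over these $X'$ modulo $\G_u$.

The only other members of the class that occur in \eqref{Cs} have $a_1'=\nu-1$. They give the same tori with the opposite orientation, and their weight is $\mathbf B_1(1-\nu)=-\mathbf B_1(\nu)$. This cancels the factor $\frac12$ in \eqref{Cs}. Summing over classes and cusps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $\beta$ is not positive semidefinite, then $a_\beta(\eta)=0$ was shown in the proof of Theorem \ref{B}. If $\beta\geq0$ is singular, insert Lemmas \ref{interior} and \ref{ends} into \eqref{two}.
\end{proof}

\section{The Positive Definite Coefficients}

\begin{proof}[Proof of Theorem \ref{E}]
By \eqref{split}, we can choose a representative $\eta$ that is constant at the cusps. For $\beta>0$, formula \eqref{two} and the two lemmas give
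\[
a_\beta(\eta)=\int_{C_\beta}(1-\chi)\eta .
\]
If $B_X$ meets the region $s\le\varepsilon$ at some cusp, then $c=0$ by \eqref{eps}. So $B_X$ is defined by $(b,w)=a$ and is tangent to $\partial/\partial s$. On that region $\eta$ does not contain $ds$, and it has top degree on $B_X$, so its pullback to $B_X$ vanishes. Hence $\int_{C_\beta}\chi\eta=0$.
\end{proof}

\begin{remark}
This also determines the defect studied in \cite[\S7]{FM02}. For an arbitrary closed form $\eta=\eta_0+d\omega$ as in \eqref{split} and for $\beta>0$, the last proof and \eqref{exact} give
\[
a_\beta(\eta)-\int_{C_\beta}\eta=\int_{\partial\Mb}\omega\wedge\vartheta_\beta-\int_{\partial C_\beta}\omega .
\]
\end{remark}

\end{document}
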